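\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{assumption}{Assumption I}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A Short Proof of Edwards-Wilkinson Fluctuations\\ in the Howitt-Warren Flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu proved that the dual smoothing process of a Howitt-Warren flow has Gaussian current fluctuations on the scale $t^{1/4}$. We give a short proof of this theorem, under the same hypotheses. The quenched mean of a random motion in the flow is shown to be close in $L^2$ to the sum of its conditional expectations given disjoint time blocks of the environment. These are independent, so Lyapunov's central limit theorem applies. The only estimate needed is a comparison of the $2$-point motion with two independent Brownian motions, and the same estimate disposes of the initial noise. We also correct a factor $\sqrt2$ in the limiting covariance.

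\medskip\noindent
AMS 2000 subject classification. 60K35, 60K37, 60F05
\end{abstract}

\section{Introduction}

\subsection{Overview}

A one-dimensional interface belongs to the Edwards-Wilkinson (EW) class if its height fluctuates on the scale $t^{1/4}$ and the limit solves the stochastic heat equation with additive noise; see the survey \cite{Sep10}. Bal\'azs, Rassoul-Agha and Sepp\"al\"ainen \cite{BRS06} established this behavior for the random average process. Its counterpart in continuous space and time is the dual smoothing process of Schertzer, Sun and Swart \cite{SSS14}. This process is driven by a Howitt-Warren flow, that is, by the stochastic flow of kernels \cite{LR04} attached to the sticky Brownian motions of \cite{HW09}. Yu \cite{Yu16} showed that it too belongs to the EW class.

The purpose of this paper is to reprove Yu's main theorem by elementary means. The work lies in a central limit theorem for quenched means, which we reduce to the classical one for sums of independent random variables.

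\subsection{Howitt-Warren flows and quenched means}

A stochastic flow of kernels on $\R$ is a family $(K_{s,t})_{s\le t}$ of random probability kernels whose law is invariant under time shifts, with $K_{s,s}(x,\cdot)=\delta_x$ and $K_{s,t}K_{t,u}=K_{s,u}$ almost surely, and with independent increments. We write $\mathcal F_{s,t}$ for the $\sigma$-field of the environment $\omega$ between times $s$ and $t$. Thus $(\omega,x)\mapsto K_{s,t}(x,\cdot)$ is $\mathcal F_{s,t}\otimes\mathcal B(\R)$-measurable, and the $\sigma$-fields of non-overlapping time intervals are independent.

For the Howitt-Warren flows we use the version constructed in \cite{SSS14}, whose kernels are the transition probabilities of a random motion in the environment. Let $X^{x,s}$ be this motion started from $x$ at time $s$. As in \cite{Yu16}, the symbols $\mathbb P,\EE$ refer to the environment, $P^\omega,E^\omega$ to the quenched law, and $P,E$ to the averaged law. Two motions that start at the same time and are independent under $P^\omega$ form, under $P$, the $2$-point motion of the flow. We need only the following part of the definition of a Howitt-Warren flow \cite{HW09,SSS14}.

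\begin{defn}[Howitt-Warren $2$-point motion]\label{def}
The $2$-point motion $(X^1,X^2)$ has drift $\beta\in\R$ and stickiness $\nu\in(0,\infty)$ if the following holds in its natural filtration. Each $X^i_t-X^i_0-\beta t$ is a standard Brownian motion, and with
\[
D_t:=X^1_t-X^2_t,\qquad S_t:=\int_0^t 1_{\{D_u=0\}}\,du,
\]
we have $\langle X^1,X^2\rangle_t=S_t$, and $\nu|D_t|-S_t$ is a martingale.
\end{defn}

Throughout, $B$ is a standard Brownian motion and $p_u(x)=(2\pi u)^{-1/2}e^{-x^2/(2u)}$, with $p_0=\delta_0$. For $s,t\ge0$ and $q,r\in\R$, put
\begin{equation}\label{Gamma}
\Gamma((t,r),(s,q)):=\nu\int_{|t-s|}^{t+s}p_u(r-q)\,du .
\end{equation}
The first result is \cite[Theorem 1.6]{Yu16}.

\begin{thm}\label{thm:mean}
For $t\ge 0$ and $r\in\R$, let
\begin{align*}
a_n(t,r)&:=n^{-1/4}\big(E^\omega[X_0^{r\sqrt n-\beta nt,\,-nt}]-r\sqrt n\big),\\
b_n(t,r)&:=n^{-1/4}\big(E^\omega[X_{nt}^{r\sqrt n,\,0}]-r\sqrt n-\beta nt\big).
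\end{align*}
In finite dimensional distributions, $a_n$ and $b_n$ converge to centered Gaussian processes with respective covariances $\Gamma((t,r),(s,q))$ and $\Gamma((t\wedge s,r),(t\wedge s,q))$.
\end{thm}

\begin{remark}\label{rem:const}
The arXiv version of \cite{Yu16}, whose numbering we follow, has $\sqrt{\pi u}$ where \eqref{Gamma} has $\sqrt{2\pi u}$. Definition \ref{def} forces this correction. Indeed, it gives
\[
\EE[a_n(t,r)^2]=\nu n^{-1/2}E|D_{nt}|\le \nu n^{-1/2}E[D_{nt}^2]^{1/2}\le\nu\sqrt{2t},\qquad D_0=0,
\]
whereas the printed formula would give the larger limiting variance $(2/\sqrt\pi)\,\nu\sqrt{2t}$. The factor enters in the proof of \cite[Lemma 2.5]{Yu16}, where the law of a Brownian local time is written with $2\sqrt t$ in place of $\sqrt{2t}$.
\end{remark}

\subsection{Dual smoothing process}

The dual smoothing process with initial profile $\zeta_0$ is
\[
\zeta_t(x):=\int K_{-t,0}(x,dy)\,\zeta_0(y)\qquad(t\ge0,\ x\in\R).
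\]
It is the height function of a conservative system, and its increments measure the current; see \cite[Section 1.3]{Yu16}. We take the initial profiles considered there.

\begin{assumption}
$\zeta_0^{(n)}(x)=nf(x/n)+W(x)$. Here $W$ is a two-sided standard Brownian motion with $W(0)=0$, independent of the flow. The function $f$ is $C^1$, vanishes at $0$, has bounded derivative, and satisfies $|f'(x)-f'(y)|\le C|x-y|^\gamma$ for some $C<\infty$ and $\gamma>1/2$.
\end{assumption}

Fix $x_0\in\R$. The rescaled current across a characteristic line is
\begin{equation}\label{zn}
z_n(t,r):=n^{-1/4}\big\{\zeta^{(n)}_{nt}(nx_0+r\sqrt n-\beta nt)-\zeta^{(n)}_0(nx_0+r\sqrt n)\big\}.
\end{equation}
Define also
\begin{equation}\label{Gamma0}
\Gamma_0((t,r),(s,q)):=\int_\R\big(P(r+B_t>z)-1_{\{r>z\}}\big)\big(P(q+B_s>z)-1_{\{q>z\}}\big)\,dz .
\end{equation}
Splitting the integral at $r$ and $q$ gives the four-term expression for $\Gamma_0$ in \cite{Yu16}. The main theorem is \cite[Theorem 1.8]{Yu16}, with $\Gamma$ as in \eqref{Gamma}.

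\begin{thm}\label{thm:main}
Let Assumption I hold. Then $\{z_n(t,r):t\ge0,\ r\in\R\}$ converges in finite dimensional distributions to the centered Gaussian process with covariance
\[
f'(x_0)^2\,\Gamma((t,r),(s,q))+\Gamma_0((t,r),(s,q)).
\]
\end{thm}

The proof in \cite{Yu16} follows the scheme of \cite{BRS06}. It treats one time level by the martingale central limit theorem, which requires concentration of the conditional variance and hence estimates on the $4$-point motion. Further time levels are added by induction. Both this induction and the treatment of $W$ use a quenched invariance principle, and the error coming from $f$ is bounded through the dual flow. Later results on Gaussian fluctuations of quenched densities in related models include \cite{KLM25,DP25}; the proof in \cite{KLM25} also goes through the convergence of a quadratic variation.

None of these steps is needed here. We keep from \cite{BRS06,Yu16} the separation of $z_n$ into a quenched mean and a term coming from $W$. We replace the first by its projection onto sums of functions of single time blocks, and the second by its conditional expectation given $W$. Each error is then a difference of two variances, which the $2$-point motion determines. All time levels are handled at once.

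The projection is the classical one of H\'ajek \cite{Haj68}. Approximation in $L^2$ by independent block variables has been used for the EW fluctuations of directed polymers by Caravenna and Cottini \cite{CC22} and by Caravenna, Cottini and Rossi \cite{CCR23}, and these are the closest precedents for our method. There, Lyapunov's condition calls for hypercontractivity or for estimates on higher moments. In our setting the blocks can be taken so short that it follows from Jensen's inequality. The coupling in Lemma \ref{lem} is the standard way of completing a sticky process to a Brownian motion; a version of it appears in \cite[Section 2.1]{Yu16}.

Section \ref{sec:pre} contains the estimate on the $2$-point motion. Theorem \ref{thm:mean} is proved in Section \ref{sec:mean} and Theorem \ref{thm:main} in Section \ref{sec:main}. Although the quenched invariance principle of \cite{Yu16} plays no part in these proofs, Appendix \ref{app} records a brief derivation of it.

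\section{Preliminaries on the $2$-point motion}\label{sec:pre}

\subsection{Rescaling}

For $n\ge1$ define
\[
K^n_{s,t}(x,A):=K_{ns,nt}\big(nx_0+\sqrt n\,x+\beta ns,\ nx_0+\sqrt n\,A+\beta nt\big).
\]
These kernels again compose and have independent increments. By Brownian scaling, their $2$-point motion, started at any time, satisfies Definition \ref{def} with drift $0$ and stickiness
\[
\eps:=\nu/\sqrt n .
\]
In particular $\EE K^n_{s,t}(x,dy)=p_{t-s}(y-x)\,dy$. These Gaussian tails justify all uses of Fubini's theorem below. From now on, $X^1,X^2,D,S$ refer to the $2$-point motion of $K^n$, with time counted from its start. Suppressing $n$, we write
\[
M_{s,t}(x):=\int K^n_{s,t}(x,dy)\,(y-x)
\]
for the quenched mean displacement. It is a centered random variable.

\subsection{Comparison with independent Brownian motions}

Since $\partial_vE|x+B_v|=p_v(x)$, we have for $h>0$
\begin{equation}\label{g}
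g_h(x):=E|x+B_{2h}|-|x|=2\int_0^h p_{2u}(x)\,du\le 2\sqrt{h/\pi}\;e^{-x^2/(4h)} .
\end{equation}

\begin{lem}\label{lem}
Start the $2$-point motion from $(x_1,x_2)$ and put $x=x_1-x_2$. For $s\in\R$ and $h>0$,
\begin{gather}
\EE\big[M_{s,s+h}(x_1)M_{s,s+h}(x_2)\big]=E[S_h]=\eps\big(E|D_h|-|x|\big)\le \eps\, g_h(x),\label{cov}\\
0\le E|x+B_{2h}|-E|D_h|\le 8\sqrt\eps\;h^{3/4}p_{4h}(x).\label{comp}
\end{gather}
\end{lem}

\begin{proof}
The left side of \eqref{cov} is $E[(X^1_h-x_1)(X^2_h-x_2)]$, so the two equalities follow from Definition \ref{def}. Take a Brownian motion $B'$ independent of $(X^1,X^2)$ and set
\[
Z_t:=D_t+\sqrt2\int_0^t1_{\{D_u=0\}}\,dB'_u .
\]
This continuous martingale has quadratic variation $2(t-S_t)+2S_t=2t$. By L\'evy's characterization, $Z_h$ has the law of $x+B_{2h}$. Given $(X^1,X^2)$, the difference $Z_h-D_h$ is centered with variance $2S_h$. The Jensen and Cauchy-Schwarz inequalities therefore give
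\[
0\le E|Z_h|-E|D_h|\le\sqrt{2E[S_h]} .
\]
The lower bound proves the inequality in \eqref{cov}. By that inequality and \eqref{g},
\[
\sqrt{2E[S_h]}\le 2\sqrt\eps\,(h/\pi)^{1/4}e^{-x^2/(8h)}\le8\sqrt\eps\;h^{3/4}p_{4h}(x).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

We let both endpoints of the time interval vary. For $\alpha=(s,t,x)$ with $s\le t$, write $M(\alpha)=M_{s,t}(x)$. If $\alpha'=(s',t',x')$ is another such triple, put
\[
\Sigma(\alpha,\alpha'):=2\nu\int_{[s,t]\cap[s',t']}p_{2u-s-s'}(x-x')\,du .
\]

\begin{prop}\label{prop}
For every $x_0$, the field $n^{1/4}M$ converges in finite dimensional distributions to the centered Gaussian field with covariance $\Sigma$.
\end{prop}

When $x_0=0$ we have $a_n(t,r)=n^{1/4}M_{-t,0}(r)$ and $b_n(t,r)=n^{1/4}M_{0,t}(r)$. A linear change of variable gives
\begin{equation}\label{SG}
\begin{aligned}
\Sigma\big((-t,0,r),(-s,0,q)\big)&=\Gamma((t,r),(s,q)),\\
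\Sigma\big((0,t,r),(0,s,q)\big)&=\Gamma((t\wedge s,r),(t\wedge s,q)).
\end{aligned}
\end{equation}
Hence Theorem \ref{thm:mean} follows from the proposition.

\begin{proof}[Proof of Proposition \ref{prop}]
Fix triples $\alpha_i=(s_i,t_i,x_i)$, $1\le i\le m$. We may assume $s_i<t_i$, since $M_{s,s}=0$. Below, $\alpha$ and $\alpha'$ are among these triples, and $C$ denotes constants that do not depend on $n$.

\medskip\noindent\emph{Step 1: projection onto time blocks.}
The times $s_i,t_i$ cut $[\min_i s_i,\max_i t_i]$ into finitely many intervals. Divide each of them into
\[
N:=\lceil n^{4/5}\rceil
\]
equal parts. This produces at most $CN$ blocks $I_k=[\tau_k,\tau_{k+1}]$, whose lengths $h_k$ lie between $1/(CN)$ and $C/N$. Define
\[
\xi_k(\alpha):=\EE\big[M(\alpha)\,\big|\,\mathcal F_{n\tau_k,n\tau_{k+1}}\big],\qquad \widehat M(\alpha):=\sum_k\xi_k(\alpha).
\]
The vectors $(\xi_k(\alpha_i))_{i\le m}$ are centered, and they are independent for different $k$.

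If $I_k\not\subset[s,t]$, the two intervals do not overlap, and $\xi_k(\alpha)=0$. If $I_k\subset[s,t]$, write $K^n_{s,t}=K^n_{s,\tau_k}K^n_{\tau_k,\tau_{k+1}}K^n_{\tau_{k+1},t}$. The three factors are independent, so the conditional expectation replaces the outer two by heat kernels. Heat kernels preserve linear functions, and hence
\begin{equation}\label{xi}
\xi_k(\alpha)=\int p_{\tau_k-s}(y-x)\,M_{\tau_k,\tau_{k+1}}(y)\,dy .
\end{equation}

\medskip\noindent\emph{Step 2: covariance of the projection.}
Let $I_k\subset[s,t]\cap[s',t']$. Since $\sqrt n\,\eps=\nu$, Lemma \ref{lem} gives, for all $y,y'$,
\[
0\le\nu g_{h_k}(y-y')-\sqrt n\,\EE\big[M_{\tau_k,\tau_{k+1}}(y)M_{\tau_k,\tau_{k+1}}(y')\big]\le Cn^{-1/4}h_k^{3/4}p_{4h_k}(y-y').
\]
Integrate this against $p_{\tau_k-s}(y-x)\,p_{\tau_k-s'}(y'-x')\,dy\,dy'$. Using \eqref{g}, \eqref{xi} and $p_u*p_v=p_{u+v}$, we obtain
\begin{align*}
0\le 2\nu\int_{I_k}p_{2u-s-s'}(x-x')\,du-\sqrt n\,\EE[\xi_k(\alpha)\xi_k(\alpha')]
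&\le Cn^{-1/4}h_k^{3/4}\,p_{2\tau_k-s-s'+4h_k}(x-x')\\
&\le C(nh_k)^{-1/4}\int_{I_k}p_{2u-s-s'}(0)\,du .
\end{align*}
The last inequality holds because $p_v(x-x')\le p_v(0)$ and $p_v(0)$ decreases in $v$. The function $u\mapsto p_{2u-s-s'}(0)$ is integrable on $[s,t]\cap[s',t']$. Summing over the blocks therefore yields
\begin{equation}\label{covhat}
\big|\sqrt n\,\EE[\widehat M(\alpha)\widehat M(\alpha')]-\Sigma(\alpha,\alpha')\big|\le C(N/n)^{1/4}\longrightarrow0 .
\end{equation}

\medskip\noindent\emph{Step 3: the projection error vanishes.}
By the definition of $\xi_k$ and by independence,
\[
\EE[M(\alpha)\widehat M(\alpha)]=\sum_k\EE[\xi_k(\alpha)^2]=\EE[\widehat M(\alpha)^2].
\]
Moreover, \eqref{cov} gives $\sqrt n\,\EE[M(\alpha)^2]\le\nu g_{t-s}(0)=\Sigma(\alpha,\alpha)$. Together with \eqref{covhat}, this shows that
\begin{equation}\label{err}
\sqrt n\,\EE\big[(M(\alpha)-\widehat M(\alpha))^2\big]=\sqrt n\,\EE[M(\alpha)^2]-\sqrt n\,\EE[\widehat M(\alpha)^2]\longrightarrow0 .
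\end{equation}

\medskip\noindent\emph{Step 4: Lyapunov's condition.}
Apply Jensen's inequality to the integral in \eqref{xi} and to the integral defining $M$. This gives $\EE[\xi_k(\alpha)^6]\le E[B_{h_k}^6]=15h_k^3$. Fix $\theta\in\R^m$ and let $\eta_k:=n^{1/4}\sum_i\theta_i\xi_k(\alpha_i)$. The $\eta_k$ are independent and centered, and
\[
\sum_k\EE[\eta_k^2]\longrightarrow\sigma^2:=\sum_{i,j}\theta_i\theta_j\Sigma(\alpha_i,\alpha_j),\qquad
\sum_k\EE[\eta_k^6]\le Cn^{3/2}N^{-2}\le Cn^{-1/10}\longrightarrow0 .
\]
By Lyapunov's central limit theorem, these two conditions imply that $\sum_k\eta_k$ converges in law to $\mathcal N(0,\sigma^2)$; the case $\sigma=0$ is immediate. By \eqref{err}, $n^{1/4}\sum_i\theta_iM(\alpha_i)$ has the same limit. The Cram\'er-Wold device completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $\EE$ averages over both the flow and $W$. We may assume $t>0$, since $z_n(0,r)=0$. The process
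\[
W_n(y):=n^{-1/4}\big(W(nx_0+\sqrt n\,y)-W(nx_0)\big)
\]
is a two-sided standard Brownian motion independent of the flow. In terms of $K^n$, formula \eqref{zn} reads
\begin{equation}\label{dec}
z_n(t,r)=f'(x_0)\,n^{1/4}M_{-t,0}(r)+R_n(t,r)+V_n(t,r),
\end{equation}
where
\begin{align*}
R_n(t,r)&:=n^{1/4}\int K^n_{-t,0}(r,dy)\int_r^y\big(f'(x_0+w/\sqrt n)-f'(x_0)\big)\,dw,\\
V_n(t,r)&:=\int K^n_{-t,0}(r,dy)\,\big(W_n(y)-W_n(r)\big).
\end{align*}
The H\"older condition, with $\gamma>1/2$, gives
\begin{equation}\label{R}
\EE|R_n(t,r)|\le Cn^{1/4-\gamma/2}\,E\big[|B_t|\,(|r|+|B_t|)^\gamma\big]\longrightarrow0 .
\end{equation}

Next we replace $V_n$ by its conditional expectation
\[
\overline V_n(t,r):=\EE[V_n(t,r)\mid W]=\int p_t(y-r)\big(W_n(y)-W_n(r)\big)\,dy .
\]
This is a centered Gaussian process, and it is independent of the flow. Integrating the identity
\[
\EE\big[(W_n(y)-W_n(r))(W_n(y')-W_n(q))\big]=\int_\R\big(1_{\{y>z\}}-1_{\{r>z\}}\big)\big(1_{\{y'>z\}}-1_{\{q>z\}}\big)\,dz
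\]
against $p_t(y-r)p_s(y'-q)\,dy\,dy'$ shows that its covariance is exactly $\Gamma_0$, for every $n$.

When $q=r$, the right side of this identity equals $\frac12(|y-r|+|y'-r|-|y-y'|)$. To compute $\EE[V_n(t,r)^2]$ we average this expression over the $2$-point motion started from $(r,r)$. To compute $\EE[\overline V_n(t,r)^2]$ we average it over two independent Brownian motions started from $r$. The first two terms have the same mean in both cases. Hence, by \eqref{comp},
\begin{equation}\label{V}
\begin{aligned}
\EE\big[(V_n(t,r)-\overline V_n(t,r))^2\big]&=\EE[V_n(t,r)^2]-\EE[\overline V_n(t,r)^2]\\
&=\tfrac12\big(E|B_{2t}|-E|D_t|\big)=O(n^{-1/4}).
\end{aligned}
\end{equation}

Combining \eqref{dec}, \eqref{R} and \eqref{V}, we find that for each $(t,r)$,
\[
z_n(t,r)-\big\{f'(x_0)\,n^{1/4}M_{-t,0}(r)+\overline V_n(t,r)\big\}\longrightarrow0\quad\text{in }L^1 .
\]
The two processes in braces are independent. By Proposition \ref{prop} and \eqref{SG}, the first converges in finite dimensional distributions to the centered Gaussian process with covariance $f'(x_0)^2\Gamma$. The second is centered Gaussian with covariance $\Gamma_0$. This proves the theorem.\qed

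\begin{appendices}

\section{The quenched invariance principle}\label{app}

The following statement is \cite[Theorem 1.5]{Yu16}. It was not used above. The proof is the second moment argument of \cite{Yu16}, which goes back to Bolthausen and Sznitman \cite{BS02}. We shorten it by passing from dyadic $n$ to all $n$ through scaling.

\begin{thm}
Let $Y^{(n)}_t:=n^{-1/2}(X^{0,0}_{nt}-\beta nt)$. For $\mathbb P$-a.e.\ $\omega$, the law of $Y^{(n)}$ under $P^\omega$ converges weakly in $C[0,\infty)$ to that of $B$, and $\sup_{t\le T}|E^\omega Y^{(n)}_t|\to0$ for every $T$. Consequently $Y^{(n)}-E^\omega Y^{(n)}$ has the same quenched limit.
\end{thm}

\begin{proof}
Take $x_0=0$, so that $Y^{(n)}$ is the random motion of $K^n$ started from the origin. Let $(X^1,X^2)$ be the $2$-point motion from $(0,0)$, let $B'$ be an independent Brownian motion, and put
\[
\widetilde X_t:=\int_0^t1_{\{D_u\ne0\}}\,dX^2_u+\int_0^t1_{\{D_u=0\}}\,dB'_u .
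\]
By L\'evy's characterization, $X^1$ and $\widetilde X$ are independent Brownian motions. Also $\langle X^2-\widetilde X\rangle=2S$. Fix $T\in\mathbb N$ and a bounded Lipschitz function $F$ on $C[0,T]$. Doob's inequality and \eqref{cov} give
\[
\EE\big[(E^\omega F(Y^{(n)})-EF(B))^2\big]=E\big[F(X^1)\big(F(X^2)-F(\widetilde X)\big)\big]\le C\,E[S_T]^{1/2}\le Cn^{-1/4}.
\]
Further, $E^\omega Y^{(n)}_t=M_{0,t}(0)$ is a martingale in the filtration $(\mathcal F_{0,nt})_{t\ge0}$, by the flow property and independence. It is continuous because $E^\omega\sup_{t\le T}|Y^{(n)}_t|<\infty$ almost surely. Doob's inequality and \eqref{cov} now give
\[
\EE\Big[\sup_{t\le T}|E^\omega Y^{(n)}_t|^2\Big]\le Cn^{-1/2}.
\]
Both bounds are summable along $n=2^k$. Weak convergence in $C[0,T]$ is determined by countably many bounded Lipschitz functions, so both limits hold almost surely along this sequence.

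For general $n$, write $n=\lambda2^k$ with $\lambda\in(\frac12,1]$. Then $Y^{(n)}=\Theta_\lambda Y^{(2^k)}$, where $(\Theta_\lambda y)_t:=\lambda^{-1/2}y_{\lambda t}$. The claim on the mean follows at once. The map $(\lambda,y)\mapsto\Theta_\lambda y$ is continuous on $[\frac12,1]\times C[0,\infty)$, and each $\Theta_\lambda$ preserves Wiener measure. Every subsequence of $n$ has a further subsequence along which $\lambda$ converges, and along it $Y^{(n)}$ converges in $P^\omega$-law to $B$. Hence the whole sequence converges.
\end{proof}

\end{appendices}

\end{document}
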